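\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\newcommand\PP{{\mathbf P}}
\newcommand\QQ{{\mathbf Q}}
\newcommand\wt{\operatorname{wt}}
\newcommand\sort{\operatorname{sort}}
\newcommand\sech{\operatorname{sech}}

\begin{document}
\pagestyle{plain}

\title{Counting Horn's inequalities:\\ Almost none of them are facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectra of three $n\times n$ Hermitian matrices with sum zero are
characterized by Horn's recursive list of inequalities. We determine the
asymptotic length of this list: it is a constant times $n^{-5/2}C^n$,
for an explicit $C\approx 7.037$.

The list has long been known to contain redundant members. We show that
all but an exponentially small fraction are redundant, as the cone has only
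$O(n^3(27/4)^n)$ facets. The reason is a necessary condition for a
Littlewood-Richardson coefficient to equal $1$: its three $0,1$-words can be
sorted by changing fewer than $n$ letters.

We also show that equality in a typical Horn inequality forces each matrix
to be a scalar plus a matrix of bounded rank. The results are proved for any
fixed number of matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, and summary of results}

Fix $m\geq 3$, and let $\Gamma(n)$ be the set of $m$-tuples
$\theta=(\theta^1,\dots,\theta^m)$ of spectra
$\theta^j_1\geq\dots\geq\theta^j_n$ of Hermitian matrices with sum zero.
This is a polyhedral cone. It is cut out by the trace equation, the ordering
of the eigenvalues, and either one of two lists of inequalities:
\begin{enumerate}
\item Horn's list, which is generated recursively and has $H(n)$ members;
\item the minimal list, which is contained in Horn's and has $F(n)$ members.
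\end{enumerate}
In this paper we answer two questions about these lists for large $n$:
how long Horn's list is, and what proportion of it is needed.

\subsection{Prior work.}
Horn proposed his list in \cite{H}, and it was proved correct by Klyachko
\cite{Kly} and Knutson-Tao \cite{KT}; see the survey \cite{Fu}.
After Woodward noticed that it has redundant members, Belkale \cite{Be1}
showed that a certain sublist suffices, and Knutson, Tao and Woodward
\cite{KTW} showed that this sublist is minimal. Small cases give little
hint of how the two lists compare. For $m=3$ they agree when $n\leq5$,
and differ by a single inequality when $n=6$.

Later work has concerned the recognition of individual members. Ressayre
\cite{R}, building on Derksen-Weyman \cite{DW}, gave a recursion for the
minimal list, and Collins-Dykema \cite{CD} studied its members with three or
four terms from each spectrum. Johnston-McSwiggen \cite{JM} took up the
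question of redundancy as $n\to\infty$. They consider the union of Horn's
lists over all $n$, as conditions on probability measures, and show that
very sparse subfamilies imply the rest. Their result does not compare $F(n)$
with $H(n)$. We know of no earlier determination of the growth of $H(n)$,
and of no earlier proof that $F(n)/H(n)\to0$.

\subsection{Words.}\label{ss:words}
A {\bf word} is a string of zeroes and ones. If it has $r$ ones and $s$
zeroes, its {\bf partition} $\lambda_1\geq\dots\geq\lambda_r$ is given by
letting $\lambda_i$ count the zeroes after the $i$th one.
A {\bf tuple} of length $n$ is a list $w=(w^1,\dots,w^m)$ of words of
length $n$; we write $\lambda=(\lambda^1,\dots,\lambda^m)$ for their
partitions. Each tuple gives a linear functional
$$ f_w(\theta)=\sum_{j=1}^m\sum_{i=1}^n w^j_i\,\theta^j_i .$$
Call $w$ {\bf balanced} if each word has the same number $r$ of ones, with
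$0<r<n$, and $\sum_j|\lambda^j|=rs$, where $s=n-r$. For such a tuple put
$$ c(w)=\dim\,(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^m})^{SL_r}. $$
This is also the intersection number of the corresponding Schubert classes on
the Grassmannian of $r$-planes in $\mathbb C^n$. For $m=3$ it is a
Littlewood-Richardson coefficient. A balanced tuple is {\bf Horn} if
$c(w)>0$, and {\bf rigid} if $c(w)=1$.

We take the following facts from the literature.
\begin{enumerate}
\item[(A)] \cite{Kly,KT} Horn's list consists of the inequalities
  $f_w\leq0$, for $w$ a Horn tuple of length $n$.
  In particular these hold on $\Gamma(n)$.
\item[(B)] \cite{Kly,KT} A balanced tuple $w$ with $r$ ones per word is Horn
  if and only if
  \begin{equation}\label{eq:test} f_u(\lambda)\leq ks \end{equation}
  for each $0<k<r$ and each Horn tuple $u$ of length $r$ with $k$ ones
  per word.
\item[(C)] \cite{Be1,KTW} The minimal list consists of the inequalities with
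  $w$ rigid. These give all the facets of $\Gamma(n)$, except for at most
  $m(n-1)$ of the form $\theta^j_i=\theta^j_{i+1}$.
\item[(D)] (Fulton's conjecture; \cite{KTW} for $m=3$, \cite{Be2} in general.)
  If $w$ is rigid, then $V_{N\lambda^1}\otimes\dots\otimes V_{N\lambda^m}$
  has a one-dimensional space of $SL_r$-invariants for every $N\geq1$.
\end{enumerate}
An account of (A), (B) and (D) for all $m$ is in \cite{BVW}.
So $H(n)$ counts the Horn tuples, and $F(n)$ the rigid ones.

\subsection{The results.}
Call a word {\bf sorted} if it has the form $0\cdots01\cdots1$, where either
block may be empty. Let $\sort(w^j)$ be the least number of letters of $w^j$
that must be changed to produce a sorted word. (The number of ones need not
be preserved.)

\begin{Theorem}\label{thm:rigid}
If $w$ is a rigid tuple of length $n$, then $\sum_j\sort(w^j)\leq n-1$.
Consequently
$$ F(n)\leq (n+1)^m B^n,\qquad\text{where } B=\frac{m^m}{(m-1)^{m-1}} .$$
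\end{Theorem}

To count Horn's list, define $a>0$ and $C$ by
\begin{equation}\label{eq:a}
\int_0^1 t\tanh(at)\,dt=\frac{m-2}{2m},\qquad
C=(2\cosh a)^m\,e^{-(m-2)a}.
\end{equation}
The integral increases from $0$ to $\frac12$ with $a$, so $a$ is well
defined.

\begin{Theorem}\label{thm:count}
The proportion of balanced tuples of length $n$ that are Horn tends to a
limit $\varpi$, with $0<\varpi<1$, and
$$ H(n)\sim \varpi A\; n^{-(m+2)/2}\,C^n ,$$
where $A>0$ is the constant \eqref{eq:A} below.
\end{Theorem}

We check in section \ref{sec:compare} that $B<C$ for every $m$.
For $m=3$ the values are $B=27/4$ and $C\approx7.037$.

\begin{Corollary}
The proportion $F(n)/H(n)$ of Horn's inequalities that are needed tends to
zero exponentially. For three matrices it is $O(0.96^n)$.
\end{Corollary}

In fact a typical inequality is very far from giving a facet.

\begin{Theorem}\label{thm:face}
For each $\epsilon>0$ there is a $D$ such that, for $n$ large, all but a
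proportion $\epsilon$ of the Horn tuples $w$ of length $n$ have this
property: if $\theta\in\Gamma(n)$ and $f_w(\theta)=0$, then
$$\theta^j_D=\theta^j_{D+1}=\dots=\theta^j_{n+1-D}\qquad\text{for all } j.$$
In particular the face $f_w=0$ has dimension at most $2mD$.
\end{Theorem}

We do not determine the exact growth rate of $F(n)$; for $m=3$ we place it
between $4$ and $27/4$. The constant $\varpi$ is identified in section
\ref{sec:ends} as the probability of an event about independent coin tosses,
but we have no closed form for it.

\subsection{Organization of this paper.}
Section \ref{sec:rigid} proves theorem \ref{thm:rigid}, and a reader who
wants only the bound on facets needs nothing else.
In section \ref{sec:coins} we count the balanced tuples and describe a random
one. In section \ref{sec:ends} we run Horn's recursion on such a tuple, and
find that only boundedly many of the conditions \eqref{eq:test} are in doubt.
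This gives theorem \ref{thm:count}. It also leaves us free to rearrange the
middle of a typical Horn tuple, which is how theorem \ref{thm:face} is proved
in section \ref{sec:face}. The last section compares $B$ with $C$.

Implied constants depend only on $m$, unless a subscript says otherwise.

\section{Rigid tuples are nearly sorted}\label{sec:rigid}

\subsection{Weighted flags.}
We recall some standard geometric invariant theory \cite{MFK,Kly}.
Let $\mu^1,\dots,\mu^m$ be weakly decreasing lists of $k$ integers, with
total sum $ks$. Let $Y_\mu$ be the product of $m$ partial flag manifolds of
$\mathbb C^k$, where the $j$th flag has a subspace of dimension $i$ whenever
$\mu^j_i>\mu^j_{i+1}$. Thus
\begin{equation}\label{eq:dimY}
\dim Y_\mu=\sum_j\#\{(i',i):\mu^j_{i'}>\mu^j_i\}.
\end{equation}
The weights $\mu$ give an ample line bundle on $Y_\mu$, whose $N$th power has
space of sections $\bigotimes_j V_{N\mu^j}^*$. Let $M_\mu$ be the quotient
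of $Y_\mu$ by $SL_k$.

Given complete flags $E^1,\dots,E^m$ in $\mathbb C^k$, a subspace $K$ has a
{\bf position} $u$ and a {\bf weight}, defined by
$$ u^j_i=\dim(K\cap E^j_i)-\dim(K\cap E^j_{i-1}),\qquad
   \wt(K)=f_u(\mu)-s\dim K .$$
We need three facts.
\begin{itemize}
\item The point of $Y_\mu$ given by these flags is semistable if and only if
  every subspace has weight $\leq0$. It is stable if and only if every proper
  nonzero subspace has weight $<0$.
\item If there is a stable point, then $\dim M_\mu=\dim Y_\mu-(k^2-1)$.
\item (Kempf-Ness.) The points of $M_\mu$ correspond bijectively to the
  $m$-tuples of Hermitian matrices with spectra $\mu^j$ and sum $s\cdot I$,
  up to simultaneous unitary conjugation.
\end{itemize}

\subsection{A stable quotient tells us where to cut.}
Breaking a rigid problem into stable pieces, each with a dense orbit, is the
method of \cite{DW,R}. We need only the last piece.

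\begin{Lemma}\label{lem:quotient}
Let $w$ be rigid, and put $b^j_i=\#\{i':\lambda^j_{i'}>\lambda^j_i\}$.
Then there are subsets $I^1,\dots,I^m$ of $\{1,\dots,r\}$, of a common size
$k\geq1$, such that
$$ \sum_j\sum_{i\in I^j}\lambda^j_i=ks
   \qquad\text{and}\qquad \sum_j\sum_{i\in I^j}b^j_i\leq kr-1 .$$
\end{Lemma}

\begin{proof}
Take $m$ generic complete flags in $V=\mathbb C^r$, weighted by $\lambda$.
They are semistable, because $c(w)>0$. Among the subspaces $K\neq V$ of
weight zero (of which $K=0$ is one), choose one of largest dimension, say
$r-k$. Let $u$ be its position and let $I^j=\{i:u^j_i=0\}$.
Since $\wt(V)=\wt(K)=0$, the first equation holds.

Give $V/K$ the induced flags, with weights
$\mu^j=(\lambda^j_i)_{i\in I^j}$. For $K\subset K'\subset V$ we have
$\wt(K'/K)=\wt(K')-\wt(K)$, so $V/K$ is stable by the choice of $K$.
The induced flags on $K$, with the remaining weights, are semistable.
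Hence there is a Hermitian tuple with sum $s\cdot I$ having those remaining
weights as its spectra. Direct sum with this fixed tuple defines a map
$M_\mu\to M_\lambda$. The map is injective, since a tuple of Hermitian
matrices is a direct sum of irreducible ones with uniquely determined
multiplicities. By (D), $M_\lambda$ is a point. So $M_\mu$ is a point too, and
$$\dim Y_\mu=k^2-1.$$

The sum $\sum_j\sum_{i\in I^j}b^j_i$ counts the triples $(j,i',i)$ with
$i\in I^j$ and $\lambda^j_{i'}>\lambda^j_i$. By \eqref{eq:dimY}, exactly
$k^2-1$ of them have $i'\in I^j$. In each of the others we have $i'<i$,
$u^j_{i'}=1$ and $u^j_i=0$. For fixed $j$, the number of pairs with these
three properties is the codimension of the Schubert cell of the $j$th flag
that contains $K$. The flags are generic and these $m$ cells meet, so by
Kleiman transversality their codimensions add up to at most $k(r-k)$.
The total is therefore at most $k^2-1+k(r-k)=kr-1$.
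\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rigid}]
Cut the word $w^j$ just before the run of consecutive ones that contains its
$i$th one. There are $b^j_i$ ones to the left of the cut and $\lambda^j_i$
zeroes to the right, and changing these letters sorts the word. So
$\sort(w^j)\leq b^j_i+\lambda^j_i$ for every $i$. Summing over $i\in I^j$ and
over $j$, we get from lemma \ref{lem:quotient}
$$ k\sum_j\sort(w^j)\leq kr-1+ks<kn .$$

There are $(n+1)^m$ tuples of sorted words. The number of ways to change at
most $n$ of the $mn$ letters is
$$ \sum_{i\leq n}\binom{mn}{i}\leq\sum_{i=0}^{mn}\binom{mn}{i}(m-1)^{n-i}=B^n.
\qedhere$$
\end{proof}

For example, $\sort(010101)=2$, so three copies of this word violate the
condition. This is the one redundant inequality for $m=3$, $n=6$.
Likewise $\sort(0101)=1$, and four copies of $0101$ describe the two lines
that meet four given lines in space. In both cases the total is exactly $n$.

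\section{Balanced tuples come from biased coins}\label{sec:coins}

We count balanced tuples by conditioning a product measure, a method that for
partitions goes back to Fristedt \cite{Fr}. For one partition in a given
rectangle, the limit shape is due to Petrov \cite{P} and the sharp count to
Melczer-Panova-Pemantle \cite{MPP}. Here we have $m$ partitions sharing one
constraint, the rectangle varies, and we need control near the ends of the
words, so we give the argument in full.

\subsection{The measure.}
Let $x_i=i-\frac{n+1}2$. For a tuple $w$, let $R_j$ be the number of ones in
$w^j$, and let $X=\sum_{j,i}x_iw^j_i$. A word with $r$ ones has
$|\lambda|=\frac12rs-\sum_ix_iw_i$. So when every $R_j$ equals $r$,
\begin{equation}\label{eq:deficit}
rs-\sum_j|\lambda^j|=X-\tfrac{m-2}2\,rs ,
\end{equation}
and $w$ is balanced when this vanishes. Put
$$ p(t)=\tfrac12\big(1+\tanh(a(2t-1))\big),\qquad y_i=2ax_i/n .$$
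For $|h|\leq a$, let $\PP_h$ make all the letters independent, with $w^j_i=1$
having probability $e^{y_i+h}/(2\cosh(y_i+h))$. Under $\PP=\PP_0$ this
probability is $p_i=p((i-\frac12)/n)$.

Let $\Psi(h)=\sum_i\log(2\cosh(y_i+h))$. A balanced tuple with
$r=\frac n2+z$ has $X=\frac{m-2}2(\frac{n^2}4-z^2)$, and therefore
\begin{equation}\label{eq:Ph}
\log\PP_h(w)=\tfrac12(m-2)an-2(m-2)az^2/n+2mhz-m\Psi(h).
\end{equation}
Integrating by parts and using \eqref{eq:a},
\begin{equation}\label{eq:parts}
\int_0^1\log(2\cosh at)\,dt=\log(2\cosh a)-\frac{(m-2)a}{2m}.
\end{equation}
By the midpoint rule, $\Psi(0)$ is $n$ times this, up to $O(1/n)$. So
\begin{equation}\label{eq:P}
\PP(w)=\big(1+O(1/n)\big)\,C^{-n}\,e^{-2(m-2)az^2/n}.
\end{equation}

Under $\PP$, each $R_j$ has mean $n/2$, and by \eqref{eq:a} the mean of $X$
is $(m-2)n^2/8+O(1)$. The variables $R_1,\dots,R_m,X$ are uncorrelated,
since $p_i(1-p_i)$ is even in $x_i$. Their variances are asymptotic to
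$vn,\dots,vn$ and $m\omega n^3$, where
$$ v=\frac{\tanh a}{4a},\qquad \omega=\frac1{16}\int_0^1t^2\sech^2(at)\,dt .$$

\begin{Lemma}\label{lem:llt}\leavevmode
\begin{enumerate}
\item Under $\PP_h$, conditioned on any values of the letters with
  $|x_i|>n/4$, each value of $(R_1,\dots,R_m,X)$ has probability
  $O(n^{-(m+3)/2})$.
\item Fix $L$ and $M$. Under $\PP$, conditioned on any values of the first
  and last $L$ letters of each word, the probability that $w$ is balanced
  with $r=\frac n2+z$ is
  $$ (1+o(1))\,(2\pi)^{-(m+1)/2}(vn)^{-m/2}(m\omega n^3)^{-1/2}
     \,e^{-mz^2/(2vn)} ,$$
  uniformly for $|z|\leq M\sqrt n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\chi(\sigma,\tau)$ be the conditional characteristic function of
$(R_1,\dots,R_m,X)$. This vector lies in the lattice where the $R_j$ and
$X+\frac{n+1}2\sum_jR_j$ are integers, and so does the point
$(r,\dots,r,\frac{m-2}2rs)$. The probability of a lattice point is given by
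Fourier inversion of $\chi$ over $[-\pi,\pi]^{m+1}$.

Let $N\sim n/2$ be the number of $i$ with $|x_i|\leq n/4$. The letter
probabilities are bounded away from $0$ and $1$, so for a constant $c_1>0$,
$$ -\log|\chi|\;\geq\; c_1\sum_j\sum_{|x_i|\leq n/4}
   \big(1-\cos(\sigma_j+\tau x_i)\big)
   \;=\;c_1\sum_j\Big(N-\cos\sigma_j\,\frac{\sin(N\tau/2)}{\sin(\tau/2)}\Big).$$
For $|\tau|\leq\pi/N$ the last fraction lies between $0$ and
$N-c_2N^3\tau^2$. For $\pi/N\leq|\tau|\leq\pi$ and $n$ large, its absolute
value is at most $3N/4$. So $|\chi|\leq\exp(-c_3(n|\sigma|^2+n^3\tau^2))$
in the first range, and $|\chi|\leq e^{-c_3n}$ in the second, with
$c_2,c_3>0$. Integrating gives part 1.

For part 2, center the variables and rescale $\sigma$ by $n^{1/2}$ and $\tau$
by $n^{3/2}$. By Lindeberg's theorem the characteristic function converges
pointwise to that of independent Gaussians of variances $v,\dots,v,m\omega$;
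fixing boundedly many letters does not affect this. The bounds above make the
convergence hold in $L^1$, so the rescaled point probabilities converge
uniformly to the Gaussian density. Finally, the required value of $X$ is
within $O_M(n)=o(n^{3/2})$ of the mean.
\end{proof}

\subsection{A random balanced tuple.}
Call a tuple {\bf $(\eta,L)$-typical} if
$$ \Big|\sum_{i\in I}(w^j_i-p_i)\Big|\leq\eta|I|+L $$
for every $j$ and every initial or final segment $I$ of $\{1,\dots,n\}$.
Let $U(n)$ be the number of balanced tuples, and $\QQ$ the uniform measure
on them. Since $1/v>4a$, we can define
\begin{equation}\label{eq:A}
A=(2\pi v)^{-m/2}\,(m\omega)^{-1/2}\,\big(m/v-4(m-2)a\big)^{-1/2}.
\end{equation}

\begin{Proposition}\label{prop:random}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item $U(n)\sim A\,n^{-(m+2)/2}C^n$.
\item For fixed $L$, the first and last $L$ letters of the $m$ words converge
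  in distribution under $\QQ$ to independent letters. These equal $1$ with
  probability $p(0)$ at the front and $p(1)$ at the back.
\item With $\QQ$-probability tending to $1$, we have
  $|\sum_{i\in I}(w^j_i-p_i)|\leq n^{2/3}$ for every $j$ and every
  interval $I$.
\item Given $\eta,\epsilon>0$, there is an $L$ such that for large $n$ a
  tuple is $(\eta,L)$-typical with $\QQ$-probability at least $1-\epsilon$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first bound the number $U_z$ of balanced tuples with $r=\frac n2+z$.
The function $\Psi$ is even, and comparison with an integral gives
$\Psi''(h)=\sum_i\sech^2(y_i+h)\leq n/a+1$. So at $h=2az/n$ we have
$\Psi(h)\leq\Psi(0)+2az^2/n+O(1)$. By \eqref{eq:Ph}, each of these tuples then
has $\PP_h(w)$ at least a constant times $C^{-n}e^{4az^2/n}$. By part 1 of
lemma \ref{lem:llt},
$$ U_z=O\big(n^{-(m+3)/2}\,C^n\,e^{-4az^2/n}\big). $$
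Hence the terms with $|z|>M\sqrt n$ contribute an arbitrarily small multiple
of $n^{-(m+2)/2}C^n$ when $M$ is large. For $|z|\leq M\sqrt n$, divide part 2
of lemma \ref{lem:llt} (with $L=0$) by \eqref{eq:P} and sum the resulting
Gaussian over $z$. This gives part 1. The same computation with the end
letters prescribed gives part 2.

For the rest we may again restrict to $|z|\leq M\sqrt n$, where
$\QQ(w)=O_M(n^{(m+2)/2})\,\PP(w)$. Part 3 then follows from Hoeffding's
inequality. Part 3 in turn takes care of the segments longer than $n/5$ in
part 4. Let $\mathcal B$ be the event that typicality fails on a segment of
length at most $n/5$. By Hoeffding's inequality
$$\PP(\mathcal B)\leq 4m\sum_{l\geq1}e^{-2(\eta l+L)^2/l}
  =O_\eta(e^{-4\eta L}).$$
This event involves only letters with $|x_i|>n/4$. Apply part 1 of lemma
\ref{lem:llt} to each of the $O_M(\sqrt n)$ values of $z$. We find that
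$\QQ(\mathcal B\text{ and }|z|\leq M\sqrt n)=O_M(\PP(\mathcal B))$,
which is small for $L$ large.
\end{proof}

\section{Horn's recursion sees only the ends of a typical tuple}
\label{sec:ends}

We call the inequality \eqref{eq:test} the {\bf test} given by $u$.
For $1\leq i\leq r$ let $d_i=\min(i,r+1-i)$, and define the {\bf depth} of a
tuple $u$ of length $r$ to be
$$ W(u)=\sum_{j,i}u^j_i\,d_i .$$
If $u$ has $k$ ones per word then $W(u)\geq mk^2/4$, since the $k$ smallest
$d_i$ are $1,1,2,2,\dots$. We will show that a typical tuple passes every
test of large depth.

\subsection{The limit shape.}
Let $G(t)=\int_0^tp$, so that $G(1)=\frac12$. Define $q:[0,1]\to[0,1]$ by
$$ q(2G(t))=1-2t+2G(t). $$
In words, $q(x)$ is the expected fraction of the zeroes still to come, once a
fraction $x$ of the ones has gone by. Differentiating,
$q'(2G(t))=-e^{-2a(2t-1)}$. Also $\int_0^1q=\frac32-4\int_0^1t\,p(t)\,dt$,
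and $\int_0^1t\,p(t)\,dt=\frac14+\frac{m-2}{8m}$ by \eqref{eq:a}.
So $q$ is smooth, and for some $c_0>0$,
\begin{equation}\label{eq:q}
q(0)=1,\qquad q(1)=0,\qquad \int_0^1q=\frac1m,\qquad q''\geq c_0 .
\end{equation}
Given $r$, let $q_i$ be the average of $q$ over $[\frac{i-1}r,\frac ir]$.

\begin{Lemma}\label{lem:shape}
There is a constant $C_1$ with the following property. Let
$0<\eta\leq\min(\frac12p(0),\frac1{12})$, $L\geq1$ and $n\geq L/\eta$.
If $w$ is balanced and $(\eta,L)$-typical, then $r,s\geq n/3$ and
$$ |\lambda^j_i-s\,q_i|\leq C_1(\eta\,d_i+L)\qquad\text{for all } i,j .$$
\end{Lemma}

\begin{proof}
Typicality for the whole word gives $|r-n/2|\leq2\eta n$. Suppose the $i$th
one of $w^j$ is in position $tn$. Split the word after this letter, and let
$l$ be the length of the shorter piece. The two pieces contain $i$ and $r-i$
ones, and by typicality each contains at least $(p(0)-\eta)l-L$.
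So $l=O(d_i+L)$.

The numbers of ones and of zeroes in the shorter piece are within
$\eta l+L$ of their means, which are at most $l$. Divide them by $r$ and by
$s$, each of which is $\frac n2(1+O(\eta))$. This shows that the point
$(i/r,\lambda^j_i/s)$ is within $O((\eta l+L)/n)$ of the point
$(2G(t),\,1-2t+2G(t))$ on the graph of $q$. As $q$ is Lipschitz and
$q_i=q(i/r)+O(1/n)$, the lemma follows.
\end{proof}

Next we show that the limit shape passes each test with room to spare.
The proof uses only that $u$ is balanced, so we never have to go a second
level into the recursion. The shrinking intervals in it are those used by
Wang-Wang \cite{WW} to couple random variables of monotone density so that
their sum is constant, which is the commutative form of our problem.

\begin{Lemma}\label{lem:margin}
Let $\kappa=c_0/96$. If $u$ is a balanced tuple of length $r$, with $k$ ones
per word, then
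$$ k-\sum_{j,i}u^j_i\,q_i\;\geq\;\kappa\,\frac{r-k}{r^2}\,W(u). $$
\end{Lemma}

\begin{proof}
Let $\rho=k/r$, and let $\phi$ be the function equal to
$\frac1m\sum_ju^j_i$ on $(\frac{i-1}r,\frac ir)$. The left side of the
inequality is $mr(\rho/m-\int q\phi)$. By \eqref{eq:deficit} applied to $u$,
$$ 0\leq\phi\leq1,\qquad \int\phi=\rho,\qquad
   \int(t-\tfrac12)\,\phi(t)\,dt=\frac{m-2}{2m}\,\rho(1-\rho). $$
Let $J=[\frac\rho m,\,\frac\rho m+1-\rho]$, and let $\phi_0$ be the indicator
function of $[0,1]\setminus J$. Then $\phi_0$ satisfies the same three
conditions. We estimate $\rho/m-\int q\phi_0$ and $\int q(\phi_0-\phi)$
separately.

For the first, let $\Phi(\rho)=\int_0^1q((1-\rho)t+\rho/m)\,dt$ be the average
of $q$ over $J$. By \eqref{eq:q}, $\Phi(0)=1/m$ and
$$ \Phi'(0)=\int_0^1q'(t)\,(\tfrac1m-t)\,dt=-\frac1m+\int_0^1q=0,\qquad
   \Phi''\geq c_0\int_0^1(\tfrac1m-t)^2\,dt\geq\frac{c_0}{12}. $$
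Therefore
\begin{equation}\label{eq:first}
\frac\rho m-\int q\phi_0=(1-\rho)\Big(\Phi(\rho)-\frac1m\Big)
\geq\frac{c_0}{24}(1-\rho)\rho^2 .
\end{equation}

For the second, let $\ell$ be the affine function that agrees with $q$ at the
endpoints of $J$. Then $\int\ell(\phi_0-\phi)=0$. Off $J$, both $q-\ell$ and
$\phi_0-\phi$ are nonnegative. So
$\int q(\phi_0-\phi)\geq\int_J(\ell-q)\phi$.
Write $d(t)=\min(t,1-t)$. On $J$, convexity gives
$$\ell-q\;\geq\;\frac{c_0}4(1-\rho)\operatorname{dist}(t,\partial J)
  \;\geq\;\frac{c_0}4(1-\rho)\max(d(t)-\rho,\,0),$$
while off $J$ we have $d(t)\leq\rho$. Hence
\begin{equation}\label{eq:second}
\int q(\phi_0-\phi)\geq\frac{c_0}{24}(1-\rho)\int(d(t)-\rho)\,\phi(t)\,dt .
\end{equation}

The right sides of \eqref{eq:first} and \eqref{eq:second} add up to
$\frac{c_0}{24}(1-\rho)\int d(t)\phi(t)\,dt$. The integral of $d(t)$ over
$[\frac{i-1}r,\frac ir]$ is at least $d_i/(4r^2)$, so
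$\int d(t)\phi(t)\,dt\geq W(u)/(4mr^2)$. Multiplying by $mr$ finishes the
proof.
\end{proof}

From now on, fix $\eta_0=\min(\frac12p(0),\frac1{12},\kappa/(64C_1))$.

\begin{Proposition}\label{prop:deep}
For each $L\geq1$ there is a $W_0$ such that, for $n$ large, every balanced
$(\eta_0,L)$-typical tuple passes all tests of depth greater than $W_0$.
\end{Proposition}

\begin{proof}
Let $e^j_i=\lambda^j_i-sq_i$. These numbers sum to zero, because $w$ is
balanced and $\sum_iq_i=r/m$. Let $u$ have $k$ ones per word and depth $W$.
By lemma \ref{lem:margin} and $s\geq r/2$,
$$ ks-f_u(\lambda)\;\geq\;\kappa\,\frac{r-k}{2r}\,W-\sum_{j,i}u^j_ie^j_i .$$
If $k\leq r/2$, the first term is at least $\kappa W/4$. By lemma
\ref{lem:shape} and $mk^2\leq4W$, the sum is at most
$$C_1(\eta_0W+mkL)\leq\kappa W/64+2C_1L\sqrt{mW}.$$
So the test is passed once $W$ exceeds a bound depending on $L$.

If $k>r/2$, then $W\geq mr^2/16$, and the first term is at least
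$\kappa\,mr(r-k)/32$. The sum equals $-\sum(1-u^j_i)e^j_i$, so it is at most
$m(r-k)(\kappa r/64+C_1L)$. The test is passed once $n$ is large.
\end{proof}

\subsection{The tests of bounded depth.}
A {\bf pattern} consists of finite sets $S^j,T^j$ of positive integers, for
$j=1,\dots,m$, such that $|S^j|+|T^j|=k\geq1$ does not depend on $j$. Its
depth $W$ is the sum of all their elements. For $r>2W$ it defines a tuple
$u(r)$ of length $r$ and depth $W$, whose $j$th word has its ones in the
positions $d$ for $d\in S^j$, and $r+1-d$ for $d\in T^j$. Every balanced
tuple of depth $W$ and length $r>2W$ arises in this way. There are finitely
many patterns of each depth.

The parts of the partitions of $u(r)$ are affine functions of $r$, with slope
$1$ for the elements of $S^j$ and slope $0$ for those of $T^j$. So $u(r)$ is
balanced either for all large $r$ or for no large $r$, and in the first case
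$\sum_j|S^j|=k$. Whether it is then Horn is decided, according to (B), by
finitely many inequalities that are affine in $r$. So this too is independent
of $r$, for $r$ large. Call the pattern {\bf admissible} if $u(r)$ is Horn
for all large $r$.

Let $\alpha^j_d=s-\lambda^j_d$ be the number of zeroes before the $d$th one
of $w^j$. Let $\beta^j_d=\lambda^j_{r+1-d}$ be the number of zeroes after the
$d$th one from the end. Since $\sum_j|S^j|=k$, the test given by an
admissible pattern reads
\begin{equation}\label{eq:pattern}
\sum_j\sum_{d\in T^j}\beta^j_d\;\leq\;\sum_j\sum_{d\in S^j}\alpha^j_d .
\end{equation}

This no longer mentions $n$, so it makes sense in the following limiting
model $\PP_\infty$. For each $j$ take two infinite sequences of letters, all
independent: a front sequence, with probability $p(0)$ of a one, and a back
sequence (read from the end), with probability $p(1)$. These determine the
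$\alpha^j_d$ and $\beta^j_d$. Define
$$ \varpi=\PP_\infty\big(\text{\eqref{eq:pattern} holds for every admissible
pattern}\big). $$

\begin{proof}[Proof of theorem \ref{thm:count}]
By part 2 of proposition \ref{prop:random}, any finite collection of the
$\alpha^j_d,\beta^j_d$ converges in distribution under $\QQ$ to its
counterpart under $\PP_\infty$. By part 3, $r\to\infty$ in probability.
So the $\QQ$-probability of passing all tests of depth at most $W$ tends to
a limit $\varpi_W$, and these limits decrease to $\varpi$. By (B),
$\limsup H(n)/U(n)\leq\varpi$.

Given $\epsilon$, choose $L$ by part 4 of proposition \ref{prop:random} with
$\eta=\eta_0$, and then $W_0$ by proposition \ref{prop:deep}. A typical tuple
that passes the tests of depth at most $W_0$ is Horn. So
$\liminf H(n)/U(n)\geq\varpi_{W_0}-\epsilon\geq\varpi-\epsilon$.
Thus $H(n)/U(n)\to\varpi$.

To see that $\varpi>0$, take $\epsilon=\frac14$. Typical tuples pass all tests
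with depth in $(W_0,W]$. Letting $n\to\infty$ and then $W\to\infty$, we find
that with $\PP_\infty$-probability at least $\frac34$, \eqref{eq:pattern} holds
for all admissible patterns of depth greater than $W_0$. Only finitely many
patterns remain. So for some integer $M$, with probability at least $\frac12$
no inequality \eqref{eq:pattern} fails by more than $M$. Putting $M$ extra
zeroes at the start of each front sequence raises every $\alpha^j_d$ by $M$.
This repairs all the inequalities, since each has $k\geq1$ terms on the right.
Hence $\varpi\geq\frac12(1-p(0))^{mM}>0$.

The test $\beta^2_1+\dots+\beta^m_1\leq\alpha^1_1$ comes from an admissible
pattern with $k=1$, and it fails with positive probability. So $\varpi<1$.
The formula for $H(n)$ now follows from part 1 of proposition
\ref{prop:random}.
\end{proof}

\section{Typical inequalities cut out small faces}\label{sec:face}

We now alter the middle of a typical Horn tuple in two ways, once adding ones
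and once removing them. Because $r(n-r)$ is strictly concave in $r$, the
average of the two new inequalities can be made stronger than the original.

\begin{proof}[Proof of theorem \ref{thm:face}]
Horn tuples make up a positive proportion of the balanced ones. So we can
choose $L$ such that, for large $n$, all but a proportion $\epsilon$ of the
Horn tuples are $(\eta_0/2,L)$-typical and satisfy part 3 of proposition
\ref{prop:random}. Let $w$ be one of these. Take $W_0$ from proposition
\ref{prop:deep}, applied to $L+1$. Since $\eta_0\leq\frac12p(0)$, there is an
even number $D$, depending only on $L$, such that in each word of $w$
\begin{itemize}
\item the first $D/2$ letters include at least $W_0$ ones, and the next $D/2$
  letters include a zero;
\item the last $D/2$ letters include at least $W_0$ ones, and the preceding
  $D/2$ letters include a one.
\end{itemize}

Fix $j_0$, and fix $i_0$ with $D\leq i_0\leq n-D$. We will construct Horn
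tuples $w^+$ and $w^-$ for which the partial sums
$$ \Delta^j_i=\sum_{i'\leq i}\big((w^+)^j_{i'}+(w^-)^j_{i'}-2w^j_{i'}\big) $$
are all nonnegative, with $\Delta^j_n=0$ and $\Delta^{j_0}_{i_0}\geq2$.
This is enough. For if $\theta\in\Gamma(n)$ and $f_w(\theta)=0$, then (A) and
summation by parts give
$$ 0\geq f_{w^+}(\theta)+f_{w^-}(\theta)-2f_w(\theta)
   =\sum_j\sum_{i<n}\Delta^j_i\,(\theta^j_i-\theta^j_{i+1})
   \geq2(\theta^{j_0}_{i_0}-\theta^{j_0}_{i_0+1}). $$

Let $t=\lfloor\delta n\rfloor$, where $\delta>0$ is small in terms of $m$, and
$n$ is large in terms of $\delta$ and $L$. Let $\gamma=(m-2)/(4m)$.
The construction has three steps.

1. In $w^{j_0}$, exchange the last zero in a position $\leq i_0$ with the
first one in a position $>i_0$. This does not touch the first or last $D/2$
letters. It raises the $i_0$th partial sum of the word by $1$, lowers none,
and changes $X$ by $O(n)$. In the range $|x_i|\leq6t$ we have
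$p_i=\frac12+O(\delta)$. So, also after this exchange, an interval of length
$l$ in that range contains $l/2+O(\delta t)$ ones of each word.

2. Make two copies of the result. In the first, change to ones the first $t$
zeroes of each word having $x_i>-(1+\gamma)t$. In the second, change to zeroes
the first $t$ ones of each word having $x_i>-(1-\gamma)t$. The $l$th letter
changed lies at
$$x_i=-(1\pm\gamma)t+2l+O(\delta t),$$
with the upper sign in the first copy. So it comes earlier in the first copy
than in the second, and the $\Delta^j_i$ formed from the two copies have the
required properties.

In both copies $X$ has changed by $-m\gamma t^2+O(\delta t^2)$. Since
$|r-s|\leq2n^{2/3}$, the product $rs$ has changed by $-t^2+O(\delta t^2)$.
By \eqref{eq:deficit}, in each copy the total size of the partitions now falls
short of its balanced value by $\frac14(m-2)t^2+O(\delta t^2)$, which is
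positive.

3. Step 2 did not touch the range $2t<x_i\leq6t$. There, each of the $m$ words
has $2t^2+O(\delta t^2)$ pairs consisting of a zero and a later one. So it
admits that many successive replacements of $01$ by $10$. Each replacement
adds one box to the partition and lowers no partial sum. Make just enough
replacements to balance each copy, and call the results $w^+$ and $w^-$.

It remains to see that $w^\pm$ are Horn. Step 1 changed the number of ones in
any segment by at most $1$. Steps 2 and 3 changed it by $O(t)$, and they
affect only those initial and final segments that are longer than $n/4$.
So for $\delta$ small, $w^\pm$ are $(\eta_0,L+1)$-typical, and they pass the
tests of depth greater than $W_0$. They have the same $\alpha^j_d$ and
$\beta^j_d$ as $w$ for $d\leq W_0$, so by \eqref{eq:pattern} they pass the
other tests too.
\end{proof}

\section{Comparing the two growth rates}\label{sec:compare}

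\begin{Proposition}
For every $m\geq3$ we have $B<C$.
\end{Proposition}

\begin{proof}
For $0<x<1$ and real $y$, concavity in $x$ gives
$$ -x\log x-(1-x)\log(1-x)\;\leq\;\log(2\cosh y)-(2x-1)y ,$$
with equality only when $2x-1=\tanh y$. Take $x=1-1/m$, so that the left side
is $\frac1m\log B$. Put $y=at$ and integrate over $0\leq t\leq1$. The
inequality becomes strict, and by \eqref{eq:parts} the right side becomes
$\frac1m\log C$.
\end{proof}

With theorems \ref{thm:rigid} and \ref{thm:count}, this proves the first
statement of the corollary in the introduction. For $m=3$, solving
\eqref{eq:a} gives $a\approx0.5272$, $C\approx7.037$ and $A\approx0.756$.
So $B/C\approx0.9593$, which gives the second statement.

The gap widens as $m$ grows. Equation \eqref{eq:a} says that
$\int_0^1t(1-\tanh at)\,dt=1/m$, and
$\int_0^\infty t(1-\tanh t)\,dt=\pi^2/24$. So $a\sim\pi\sqrt{m/24}$, and
$$ \log C=2a+m\log(1+e^{-2a})\sim\pi\sqrt{m/6},
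   \qquad\text{whereas}\qquad B<em .$$

\subsection{The minimal list is still exponentially long.}
Take any partitions $\lambda\subseteq\mu$ in an $r\times s$ rectangle, and let
$\nu$ be the partition whose column lengths are those of $\mu/\lambda$.
Then $c_{\lambda\nu}^\mu=1$, the only Littlewood-Richardson filling having
$1,2,3,\dots$ down each column. So $\lambda$, $\nu$, the complement of $\mu$,
and $m-3$ empty partitions form a rigid tuple. The pairs
$\lambda\subseteq\mu$ are counted by a Narayana number, and summing over
$0<r<n$ gives
$$ F(n)\geq\frac1{n+2}\binom{2n+2}{n+1}-2 .$$
For three matrices, then,
$$ 4\leq\liminf F(n)^{1/n}\leq\limsup F(n)^{1/n}\leq\frac{27}4
   <\lim H(n)^{1/n}=C .$$

\end{document}
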